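# Short proofs of the Biane–Goodman–Nica theorems on free probability of type B

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biane, Goodman and Nica proved that freeness of type B is equivalent to the vanishing of mixed cumulants, and that boxed convolution of type B is boxed convolution of type A over the dual numbers. We prove both results from the definitions. The first follows from one inclusion–exclusion identity, which proves Speicher's type A theorem at the same time. The second follows by cutting a circle along a diameter. We then deduce the formulas for R-transforms of sums and products.

## 1. Statements and earlier proofs

The paper [BGN] has two principal results, Theorems A and B below. Its closing result, Theorem C, joins them. We prove all three in their original generality.

Write $[n]=\{1,\dots,n\}$, let $NC(n)$ be the set of non-crossing partitions of $[n]$, and let $\mathcal C=\mathbb C[\varepsilon]/(\varepsilon^2)$. Being non-crossing depends only on the cyclic order of the points.

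### 1.1 Freeness of type B

A *non-commutative probability space of type B* consists of a unital complex algebra $\mathcal A$, an $\mathcal A$-bimodule $\mathcal V$, and linear functionals $\varphi:\mathcal A\to\mathbb C$ and $f:\mathcal V\to\mathbb C$ with $\varphi(1)=1$. Make $L=\mathcal A\oplus\mathcal V$ an algebra by declaring the product of two vectors of $\mathcal V$ to be zero. Put
$$E(a+\xi)=\varphi(a)+\varepsilon f(\xi).$$
The *cumulants of type B* are the multilinear maps $\kappa_n:L^n\to\mathcal C$ defined recursively by
$$E(x_1\cdots x_n)=\sum_{p\in NC(n)}\kappa_p(x),\qquad \kappa_p(x)=\prod_{G\in p}\kappa_{|G|}\big((x_s)_{s\in G}\big).\tag{1}$$

For $1\le i\le k$, let $\mathcal A_i\subset\mathcal A$ be a unital subalgebra and $\mathcal V_i\subset\mathcal V$ a subspace invariant under the two-sided action of $\mathcal A_i$. Put $L_i=\mathcal A_i\oplus\mathcal V_i$.

A *word* is a nonempty tuple in which each entry carries a label $i$ and lies in $L_i$. It is *mixed* if at least two labels occur, and *alternating* if neighbouring labels differ. An element $a\in\mathcal A$ is *centred* if $\varphi(a)=0$.

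The pairs $(\mathcal A_i,\mathcal V_i)$ are *free* if the following two conditions hold.

**(F1)** $\varphi(a_1\cdots a_r)=0$ for every alternating word of centred elements of the $\mathcal A_i$.

**(F2)** For $m,n\ge0$ and every alternating word $(a_m,\dots,a_1,\xi,b_1,\dots,b_n)$, with $\xi\in\mathcal V_h$ and with $a_s\in\mathcal A_{i_s}$, $b_s\in\mathcal A_{j_s}$ centred,
$$f(a_m\cdots a_1\xi b_1\cdots b_n)=\begin{cases}f(\xi)\prod_{s=1}^n\delta_{i_s,j_s}\,\varphi(a_sb_s)&\text{if }m=n,\\0&\text{if }m\ne n.\end{cases}$$

**Theorem A** ([BGN, Corollary 7.2]). *The pairs $(\mathcal A_i,\mathcal V_i)$ are free if and only if $\kappa_n(x_1,\dots,x_n)=0$ for every mixed word.*

### 1.2 Boxed convolution

Place $1,\bar1,\dots,n,\bar n$ around a circle. Call the unbarred points *black* and the barred points *white*. A partition is *pure* if it is non-crossing and each block has one colour.

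For $p\in NC(n)$, let $\hat p$ be the coarsest pure partition whose black part is $p$. Its white part is, by definition, the Kreweras complement $\mathrm{Kr}(p)$. We call partitions of the form $\hat p$ *full*.

Reiner's set $NC^B(n)$ [R] consists of the non-crossing partitions $\pi$ of $1,\dots,n,-1,\dots,-n$ that are *symmetric*, meaning invariant under $t\mapsto-t$. For such $\pi$, the full partition $\hat\pi$ lives on the $4n$ points
$$1,\bar1,\dots,n,\bar n,-1,-\bar1,\dots,-n,-\bar n.$$
It is symmetric and has exactly one block $Z_\pi$ with $Z_\pi=-Z_\pi$, as we check in Section 3. Let $\mathrm{Abs}$ be the map that forgets signs.

Let $\alpha=\sum_{n\ge1}\alpha_nz^n$ and $\beta=\sum_{n\ge1}\beta_nz^n$ have coefficients in $\mathcal C$. Give a black block $G$ the weight $w(G)=\alpha_{|G|}$ and a white block the weight $w(G)=\beta_{|G|}$. Write $w=w'+\varepsilon w''$. The boxed convolutions of types A and B [BGN, (5.2), (5.9), (5.10)] have coefficients
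$$(\alpha\star^A_{\mathcal C}\beta)_n=\sum_{p\in NC(n)}\prod_{G\in\hat p}w(G),\tag{2}$$
$$(\alpha\star^B\beta)_n=\sum_{p\in NC(n)}\prod_{G\in\hat p}w'(G)+\varepsilon\sum_{\pi\in NC^B(n)}w''(\mathrm{Abs}\,Z_\pi)\prod_{\{X,-X\}}w'(X).\tag{3}$$
The last product runs over the pairs of opposite blocks of $\hat\pi$ other than $Z_\pi$.

**Theorem B** ([BGN, Theorems 1.4 and 5.3]). *The map $\pi\mapsto(\mathrm{Abs}\,\hat\pi,\mathrm{Abs}\,Z_\pi)$ is a bijection from $NC^B(n)$ onto $\{(\hat p,F):p\in NC(n),\ F\in\hat p\}$. The map $\mathrm{Abs}:NC^B(n)\to NC(n)$ is $(n+1)$-to-one, and*
$$\star^B=\star^A_{\mathcal C}.$$

The *R-transform* of $x\in L$ is $R_x=\sum_{n\ge1}\kappa_n(x,\dots,x)z^n$.

**Theorem C** ([BGN, Theorem 7.3]). *If $(\mathcal A_1,\mathcal V_1)$ and $(\mathcal A_2,\mathcal V_2)$ are free, $x\in L_1$ and $y\in L_2$, then $R_{x+y}=R_x+R_y$ and $R_{xy}=R_x\star^BR_y$.*

### 1.3 Earlier proofs, and what is new

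The theorems are known. Our contribution is the proofs of Theorems A and B.

**Theorem A.** The proof in [BGN] assumes Speicher's type A theorem [S1]. It introduces auxiliary cumulants with one vector argument and relates them to the $\kappa_n$. It then needs a formula for products as arguments, a vanishing lemma for scalar arguments, a classification of the surviving partitions, and a two-case induction.

Février and Nica [FN] extended the theorem to the infinitesimal freeness of Belinschi and Shlyakhtenko [BS]. The shortest treatment I know is Tseng's [T]. He translates freeness and cumulants into an algebra of upper triangular matrices, and then invokes Speicher's operator-valued theorem [S2]. The combinatorial work remains inside that theorem. Even in the scalar case, its standard proof [NS, Lecture 11] uses the product formula and the lemma on scalar arguments.

Our proof uses neither of these two tools, no auxiliary cumulants, no Möbius inversion, and no form of Speicher's theorem. Both implications come from the single triangular identity (5).

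Inclusion–exclusion over intervals is a familiar way to deduce freeness from a sum over pairings, as for Gaussian matrices [MS, Chapter 1]. The point here is that, applied to the runs of an arbitrary word, it also gives the converse. It also bypasses the obstacle noted in [FN, Remark 4.9], that elements cannot in general be centred with respect to $E$. Our expression (4) is a formal version of the centred product used in [BS].

**Theorem B.** The proof in [BGN] first shows that $\mathrm{Abs}$ preserves the non-crossing property. Three further lemmas bound each fibre by $n+1$. Surjectivity then comes from the enumerations of $NC(n)$ and $NC^B(n)$ in [K, R]. Another route, through [R, Theorem 16], is mentioned there. Kim [Ki] gives a related bijection that records the block sizes of $\pi$, whereas (3) also needs those of $\mathrm{Kr}(\pi)$. Février [F] treats higher-order analogues.

The description of the fibres by marked blocks is due to [BGN], and the quotient of a symmetric diagram is a familiar picture. Our simplification is to cut $\pi$ and $\mathrm{Kr}(\pi)$ together along one diameter. This gives the inverse map by the one-line formula (7), which replaces the separate lemmas and both enumerations.

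**Theorem C.** We adapt the standard type A argument [NS, Lecture 14] and claim no novelty for it. The embedding of $NC^B(n)$ in the hyperoctahedral group, which motivates definition (3) in [BGN], is neither used nor reproved here.

## 2. Proof of Theorem A

For $y_1,\dots,y_r\in L$, define
$$D(y_1,\dots,y_r)=\sum_{S\subset[r]}(-1)^{|S|}\Big(\prod_{j\in S}E(y_j)\Big)\,E\Big(\prod_{j\notin S}y_j\Big),\tag{4}$$
with the last product taken in increasing order. This is the formal expansion of $E\big(\prod_j(y_j-E(y_j))\big)$.

**Proposition 1.** *The cumulants vanish on all mixed words if and only if $D$ vanishes on all alternating words.*

*Proof.* Let $x=(x_1,\dots,x_n)$ be a word. Split $[n]$ into its *runs* $I_1,\dots,I_r$, the maximal intervals of constant label. Let $y_j$ be the ordered product of the entries in $I_j$. Then $(y_1,\dots,y_r)$ is an alternating word. Call a run *closed* in $p\in NC(n)$ if it is a union of blocks of $p$.

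Fix $S\subset[r]$. Since runs are intervals, choosing $p$ with $I_j$ closed for all $j\in S$ amounts to choosing independently a non-crossing partition of each such $I_j$, and one of the remaining points. By (1), the sum of $\kappa_p(x)$ over these $p$ is $\big(\prod_{j\in S}E(y_j)\big)E\big(\prod_{j\notin S}y_j\big)$. Inclusion–exclusion gives
$$\boxed{\,D(y_1,\dots,y_r)=\sum_{\substack{p\in NC(n)\\ \text{no run is closed in }p}}\kappa_p(x).\,}\tag{5}$$

*Every $p$ in this sum has a mixed block.* Indeed, suppose that $p$ has none. If no block meets two runs, then every run is closed. Otherwise, choose $s<t$ in the same block but in different runs, with $t-s$ minimal. The run $I$ following that of $s$ has a different label from $s$ and $t$, so it lies strictly between them and misses their block. Any block meeting $I$ then lies strictly between $s$ and $t$, because $p$ is non-crossing. By minimality it lies in a single run, namely $I$. So $I$ is closed, and $p$ does not occur in (5).

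If mixed cumulants vanish, then (5), applied to an alternating word, gives $D=0$.

Conversely, suppose that $D$ vanishes on alternating words, and let $x$ be mixed. Then $r\ge2$, so the one-block partition occurs in (5) and contributes $\kappa_n(x)$. Every other term contains a mixed cumulant of order less than $n$. Induction on $n$ gives $\kappa_n(x)=0$. ∎

*Proof of Theorem A.* We show that $D$ vanishes on alternating words exactly when (F1) and (F2) hold. By multilinearity, it suffices to consider words in which each entry lies in $\mathcal A$ or in $\mathcal V$. Write $a^\circ=a-\varphi(a)1$.

- **Two or more vectors.** Every term of (4) is zero, because $\mathcal V$ is an ideal with $\mathcal V^2=0$, $E(\mathcal V)\subset\varepsilon\mathbb C$, and $\varepsilon^2=0$.

- **No vector.** Here $D(a_1,\dots,a_r)=\varphi(a_1^\circ\cdots a_r^\circ)$. The vanishing of these expressions is (F1).

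- **One vector.** Put $u=a_m^\circ\cdots a_1^\circ$ and $v=b_1^\circ\cdots b_n^\circ$. Splitting (4) according to whether $S$ contains the position of $\xi$ gives
$$D(a_m,\dots,a_1,\xi,b_1,\dots,b_n)=\varepsilon\big(f(u\xi v)-f(\xi)\varphi(uv)\big).$$

It remains to see that, given (F1), the equation $f(u\xi v)=f(\xi)\varphi(uv)$ is (F2). For this we need the following familiar formula [NS, Lecture 5], where $(a_m,\dots,a_1)$ and $(b_1,\dots,b_n)$ are centred and alternating, and may be empty:
$$\varphi(a_m\cdots a_1b_1\cdots b_n)=\begin{cases}\prod_{s=1}^n\delta_{i_s,j_s}\,\varphi(a_sb_s)&\text{if }m=n,\\0&\text{if }m\neq n.\end{cases}\tag{6}$$
The case $m=n=0$ is trivial. If exactly one of $m,n$ is zero, or if $i_1\ne j_1$, then (6) is (F1). Otherwise write $a_1b_1=(a_1b_1)^\circ+\varphi(a_1b_1)1$. The first summand contributes zero by (F1). The second contributes $\varphi(a_1b_1)\varphi(a_m\cdots a_2b_2\cdots b_n)$, and induction proves (6). ∎

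**Remark.** The proof of Proposition 1 works for any map $E$ from a monoid to a commutative ring with $E(1)=1$, and any multiplicatively closed subsets $L_i$. For $E=\varphi$ it is Speicher's theorem.

It also gives [FN, Theorem 1.2]. Take $E=\varphi+\varepsilon\varphi'$ on $\mathcal A$, with $\varphi'$ linear and $\varphi'(1)=0$. Since $D$ vanishes when an argument is $1$, we may assume that the $y_j$ are centred. Then
$$D=\varphi(y_1\cdots y_r)+\varepsilon\Big(\varphi'(y_1\cdots y_r)-\sum_j\varphi'(y_j)\,\varphi\big(\textstyle\prod_{l\ne j}y_l\big)\Big).$$
By (6), the vanishing of this expression on alternating words is infinitesimal freeness as defined in [FN].

## 3. Proof of Theorem B

We use two classical facts about $p\in NC(n)$ [K]. Write $(i,j]=\{i+1,\dots,j\}$ and $\bar0=\bar n$.

**(K1)** For $0\le i<j\le n$, the points $\bar i$ and $\bar j$ lie in one block of $\hat p$ if and only if $(i,j]$ is a union of blocks of $p$.

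**(K2)** The partition $\hat p$ has $n+1$ blocks.

For completeness, here is why they hold. The condition in (K1) says that the chord from $\bar i$ to $\bar j$ crosses no block of $p$. It defines a non-crossing equivalence relation, because unions of blocks are closed under Boolean operations. This relation is therefore the coarsest possible white part. A number $j\ge1$ is related to a smaller element of $\{0,\dots,n\}$ exactly when $j$ is the largest element of its block of $p$. So there are $n+1-|p|$ white blocks.

Now let $\pi\in NC^B(n)$. The partition $\hat\pi$ is symmetric, being the unique coarsest pure partition with black part $\pi$. Thus $\pi\mapsto\hat\pi$ identifies $NC^B(n)$ with the symmetric full partitions of the $4n$ points. By (K2), $\hat\pi$ has $2n+1$ blocks, an odd number, so negation fixes one of them. It fixes only one, since distinct diameters cross. This block is $Z_\pi$.

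Fix one of the $4n$ points, $t$, and let $H$ be the half-circle of $2n$ consecutive points starting at $t$. The map $\mathrm{Abs}$ identifies $H$ with $\{1,\bar1,\dots,n,\bar n\}$, preserving colours and cyclic order. For a pure partition $Q$ of $H$, with $F$ the block containing $t$, define
$$Q^t=\{F\cup-F\}\ \cup\ \{G,\,-G:\ G\in Q,\ G\ne F\}.\tag{7}$$
Under our identification, $\mathrm{Abs}\,Q^t=Q$.

**Lemma 2.** *The map $Q\mapsto Q^t$ is a bijection from the pure partitions of $H$ onto the symmetric pure partitions that join $t$ to $-t$. Moreover, $Q$ is full if and only if $Q^t$ is full.*

*Proof.* The partition $Q\cup-Q$ is pure. Each block $G\ne F$ of $Q$ lies between two consecutive points of $F\cup\{-t\}$, so neither $G$ nor $-G$ crosses $F\cup-F$. Hence $Q^t$ is pure.

Conversely, let $P$ be symmetric and pure, with $t$ and $-t$ in one block. No other block can cross this diameter, so every other block lies in $H$ or in $-H$. Thus $P=(P|_H)^t$, which proves bijectivity.

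A pure partition fails to be full exactly when some strictly coarser pure partition has the same black part. If $Q_1$ is such a coarsening of $Q$, then $Q_1^t$ is one of $Q^t$. Conversely, if $Q^t$ is not full, the full partition with the same black part is symmetric and joins $t$ to $-t$. It is therefore some $Q_1^t$, and $Q_1$ is such a coarsening of $Q$. ∎

*Proof of Theorem B.* Given $\pi$, choose $t\in Z_\pi$. By Lemma 2, $\hat\pi=\hat p^{\,t}$ for some $p\in NC(n)$. So $\mathrm{Abs}\,\hat\pi=\hat p$, and $\mathrm{Abs}\,Z_\pi$ is a block of $\hat p$.

Given $(\hat p,F)$, choose $t$ with $\mathrm{Abs}\,t\in F$. By Lemma 2, $\hat p^{\,t}$ gives a preimage of $(\hat p,F)$. For any preimage $\pi$ we have $t\in Z_\pi$, and hence $\hat\pi=\hat p^{\,t}$. So the map is bijective, and (K2) shows that $\mathrm{Abs}$ is $(n+1)$-to-one.

Finally, since $\varepsilon^2=0$,
$$\prod_{G\in\hat p}w(G)=\prod_{G\in\hat p}w'(G)+\varepsilon\sum_{F\in\hat p}w''(F)\prod_{G\ne F}w'(G).$$
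By (7), the term indexed by $(\hat p,F)$ equals the term of (3) indexed by the corresponding $\pi$. Summing over $p$ shows that (2) equals (3). ∎

## 4. Proof of Theorem C

The formula for $R_{x+y}$ follows from multilinearity and Theorem A.

For the product, take $\alpha=R_x$ and $\beta=R_y$, and put $w(Q)=\prod_{G\in Q}w(G)$. Place $x$ at the black points and $y$ at the white points. By (1) and Theorem A,
$$E((xy)^n)=\sum_{Q\text{ pure}}w(Q).$$

Associate to $Q$ a graph whose vertices are its blocks. For each $i\in[n]$, an edge labelled $i$ joins the block of $i$ to the block of $\bar i$. Call $Q$ *connected* if this graph is connected, and let $c_n$ be the sum of $w(Q)$ over the connected pure partitions of the $2n$ points.

The edge sets of the components form a partition $\rho(Q)$ of $[n]$. It is non-crossing, because merging the blocks of two neighbouring points never creates a crossing. For a given $\rho\in NC(n)$, choosing $Q$ with $\rho(Q)=\rho$ amounts to choosing independently a connected pure partition of $W\cup\overline W$ for each $W\in\rho$. Hence
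$$E((xy)^n)=\sum_{\rho\in NC(n)}\prod_{W\in\rho}c_{|W|}.$$
Comparison with the recursion (1) gives $c_n=\kappa_n(xy,\dots,xy)$.

We claim that $Q$ is connected exactly when it is full. A connected graph with $n$ edges has at most $n+1$ vertices. A pure partition refines a full one, which has $n+1$ blocks by (K2). So a connected $Q$ is full.

Conversely, suppose that $Q=\hat p$ is disconnected. The non-crossing partition $\rho(Q)$ then has an interval block $(i,j]\ne[n]$. This interval is a union of blocks of $p$, so $\bar i$ and $\bar j$ lie in one block by (K1). The edges $i$ and $j$ therefore share a vertex, where edge $0$ means edge $n$. But edge $j$ belongs to the component $(i,j]$ and edge $i$ does not, a contradiction.

Thus $c_n$ is the coefficient (2). By Theorem B,
$$R_{xy}=R_x\star^A_{\mathcal C}R_y=R_x\star^BR_y.\qquad∎$$
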